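\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\DD{\mathbb{D}}
\def\EE{\mathbb{E}}
\def\KK{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\bL{\mathbf{L}}
\def\bR{\mathbf{R}}
\def\sO{\mathscr{O}}
\def\sL{\mathscr{L}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\fC{\mathfrak{C}}
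\def\fD{\mathfrak{D}}
\def\fN{\mathfrak{N}}
\def\fP{\mathfrak{P}}
\def\virt{^{\mathrm{vir}}}
\def\dual{^{\vee}}
\def\sqe{\sqrt{e}}
\def\spe{\mathrm{sp}}
\def\pr{\mathrm{pr}}
\def\id{\mathrm{id}}
\def\trunc{\tau^{\geq-1}}
\def\cHom{\mathcal{H}om}
\def\cEnd{\mathcal{E}nd}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spec}{Spec}

\title[Virtual pullbacks along Lagrangian correspondences]{Virtual pullbacks along Lagrangian correspondences in DT4 theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park's virtual pullback formula compares two Oh-Thomas virtual cycles joined by a Lagrangian correspondence, provided that one leg of the correspondence is quasi-smooth and the other is an isomorphism of the underlying classical spaces. We remove both conditions. We construct a Fourier transform between the Chow groups of dual abelian cone stacks, and we prove that for every Lagrangian correspondence it exchanges the specializations of the two virtual cycles. This holds with $\Z[1/2]$-coefficients on all algebraic stacks of finite type with affine stabilizers.

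We give two applications. The first is Park's formula itself, with no quasi-projectivity, separatedness, Deligne-Mumford or resolution hypothesis. The second is a Lefschetz principle for curves on a Calabi-Yau 4-fold in which the tautological complex need not be a vector bundle.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background}

Moduli spaces of sheaves on Calabi-Yau 4-folds carry symmetric obstruction theories. Their virtual cycles were constructed by Borisov-Joyce \cite{BJ} in homology and by Oh-Thomas \cite{OT} in Chow groups. The basic tool for comparing two such cycles is Park's formula \cite[Theorem 0.1]{Park}. Let $b:\cX\to\cY$ be a morphism of quasi-projective schemes with a 2-term perfect obstruction theory $\EE_b$. If $b^*\EE_\cY$ is the isotropic reduction of $\EE_\cX$ by $\EE_b$, compatibly with the maps to the cotangent complexes and with the orientations, then
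\begin{equation}\label{Eq.Park}
[\cX]\virt=b^![\cY]\virt.
\end{equation}

The geometry behind this hypothesis was identified by Sch\"urg \cite{Sch} and Park \cite{Park2}. It comes from a Lagrangian correspondence
\[\mathbf{X}\xleftarrow{\ a\ }\mathbf{Z}\xrightarrow{\ b\ }\mathbf{Y}\]
of $(-2)$-shifted symplectic spaces \cite{PTVV} in which $b$ is quasi-smooth and $a$ is an isomorphism on classical truncations.

Many natural correspondences are not of this kind. For the stack of extensions $0\to F_1\to F\to F_2\to0$ on a Calabi-Yau 4-fold, which is a Lagrangian correspondence by \cite{BD}, the relative cotangent complex of the map to $(F_1,F_2)$ has amplitude $[-3,1]$ in general. In Park's Lefschetz principle, quasi-smoothness fails as soon as some curve has $H^1(C,L)\neq0$. It is therefore natural to ask what an arbitrary Lagrangian correspondence says about the two virtual cycles.

\subsection*{Main Result: Fourier transform of virtual cycles}

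An obstruction theory $\EE_b$ of any length for $b:\cZ\to\cY$ embeds the intrinsic normal cone into the abelian cone stack $\fC(\EE_b)$. Hence it gives a specialization map
\[\spe_b:A_*(\cY)\to A_*(\fC(\EE_b)).\]
Manolache's virtual pullback \cite{Man} is $\spe_b$ followed by the Gysin map of the zero section, and that Gysin map needs $\fC(\EE_b)$ to be a vector bundle stack. We replace it by a \emph{Fourier transform}
\[\cF:A_k(\fC(\EE))\xrightarrow{\ \cong\ }A_{k+\rk\EE}(\fC(\EE\dual[3])),\]
which we construct for every perfect complex $\EE$. When $\EE$ has amplitude $[-1,0]$, the stack $\fC(\EE\dual[3])$ is the base and $\cF$ is the Gysin map.

\begin{theorem}[Virtual pullback formula for correspondences]\label{Thm.Intro}
Let $\cX\xleftarrow{a}\cZ\xrightarrow{b}\cY$ be morphisms of algebraic stacks of finite type with affine stabilizers, with the following data:
\begin{enumerate}
\item[D1)] oriented symmetric obstruction theories $\EE_\cX$ and $\EE_\cY$ that satisfy the isotropic condition;
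\item[D2)] an obstruction theory $\DD$ for $\cZ$, where $\DD$ is a perfect complex of any amplitude, and maps $\alpha:a^*\EE_\cX\to\DD$ and $\beta:b^*\EE_\cY\to\DD$ lying over the natural maps of cotangent complexes;
\item[D3)] a symmetric homotopy $\alpha\alpha\dual\simeq\beta\beta\dual$ for which the square
\[\xymatrix{\DD\dual[2]\ar[r]^{\alpha\dual}\ar[d]_{\beta\dual}&a^*\EE_\cX\ar[d]^\alpha\\ b^*\EE_\cY\ar[r]^\beta&\DD}\]
is cartesian.
\end{enumerate}
Put $\EE_a=\cone(\alpha)$ and $\EE_b=\cone(\beta)$, so that $\EE_a\cong\EE_b\dual[3]$. Then
\begin{equation}\label{Eq.Intro}
\spe_a[\cX]\virt=\varepsilon\cdot\cF\left(\spe_b[\cY]\virt\right)\in A_*(\fC(\EE_a)).
\end{equation}
Here $\varepsilon:\cZ\to\{\pm1\}$ is the locally constant function \eqref{Eq.Sign} that compares the two orientations, and the coefficients are $\Z[1/2]$.
\end{theorem}

Every Lagrangian correspondence between oriented $(-2)$-shifted symplectic derived algebraic stacks provides the data D1--D3 (Corollary \ref{Cor.Derived}). If $a=\id$ and $\EE_b$ has amplitude $[-1,0]$, then \eqref{Eq.Intro} is \eqref{Eq.Park}.

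One cannot expect a formula for $[\cX]\virt$ itself. Even when $a=\id$ and $\EE_b$ has amplitude $[-2,0]$, it can happen that $[\cY]\virt=0$ and $[\cX]\virt\neq0$ (Example \ref{Ex.NoPullback}). The symmetry of the homotopy in D3 is needed as well (Example \ref{Ex.Symmetry}).

The proof computes both sides of \eqref{Eq.Intro} from the intrinsic normal cone of $\cZ$. A two-parameter deformation shows that each specialization is a localized square root Euler class applied to this cone. What remains is a statement about complexes. We put the correspondence into a normal form and prove that statement by an explicit degeneration of an isotropic section.

\subsection*{Application I: Virtual pullbacks on stacks}

If $\EE_b$ has a global resolution, we can cut it into two perfect obstruction theories, one for each leg.

\begin{corollary}[Two-sided formula]\label{Cor.TwoSided}
In Theorem \ref{Thm.Intro}, suppose that there is a distinguished triangle $\KK_b\to\EE_b\to\KK_a\dual[3]$ where $\KK_a$ and $\KK_b$ are perfect of tor-amplitude $\geq-1$. Then $\KK_a$ and $\KK_b$ are perfect obstruction theories for $a$ and $b$, and their virtual pullbacks satisfy
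\[a^![\cX]\virt=(-1)^{\rk\KK_a}\,\varepsilon\cdot b^![\cY]\virt\in A_*(\cZ).\]
\end{corollary}

Park extended \eqref{Eq.Park} to stacks in \cite[Theorem A.4]{Park}. There the morphisms are Deligne-Mumford, $\cY$ is a quotient of a separated Deligne-Mumford stack, $b$ is quasi-projective, and $\cX$ has the resolution property. He expected the result to hold much more generally. Corollary \ref{Cor.Park} removes all four assumptions.

\subsection*{Application II: Lefschetz principle}

Let $X$ be a smooth projective Calabi-Yau 4-fold, let $D\subset X$ be a smooth divisor, and put $L=\sO_X(D)$. Let $P(X)$ be the Hilbert scheme $I_{n,\beta}(X)$ or the moduli space $P_{n,\beta}(X)$ of stable pairs, with an orientation. Let $j:P(D)\hookrightarrow P(X)$ be the corresponding moduli space on $D$, with its Behrend-Fantechi virtual cycle. If $\sO\to F$ is the universal pair, the tautological complex $\sL=\bR\pi_*(F\otimes L)$ on $P(X)$ has amplitude $[0,1]$. Consider the cone
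\[\rho:P(X)^p=\spec\Sym h^1(\sL)\to P(X),\]
whose fibers are $H^1(X,F\otimes L)\dual$. It has the relative perfect obstruction theory $\rho^*\sL[1]$, and we write $0$ for its zero section.

\begin{theorem}[Lefschetz principle without vanishing]\label{Thm.Lefschetz}
There is a locally constant function $\varepsilon:P(D)\to\{\pm1\}$, determined by the orientation, such that
\[0_*j_*\left(\varepsilon\cdot[P(D)]\virt_{BF}\right)=\rho^![P(X)]\virt_{OT}\in A_*(P(X)^p).\]
\end{theorem}

If $\sL$ is a vector bundle, then $\rho=\id$ and $\rho^!=e(\sL\dual)$, which is the case treated in \cite[Theorem 0.2]{Park}. The space $P(X)^p$ is analogous to the space of stable maps with $p$-fields of Chang-Li \cite{CL}. The proof applies Theorem \ref{Thm.Intro} with $\cY$ a point, to a Lagrangian that is in general not quasi-smooth.

\subsection*{Generalizations and open problems}

We prove Theorem \ref{Thm.Intro} over an arbitrary base stack and for higher Artin stacks (Theorem \ref{Thm.Main}). We do not treat K-theory. We also do not compute the function $\varepsilon$ in Theorem \ref{Thm.Lefschetz}, so \cite[Question 3.2]{Park} is not answered here.

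\subsection*{Related works}

The derived forms of \eqref{Eq.Park} in \cite{Sch,Park2} and \cite[Proposition 3.6]{KP2} concern a quasi-smooth leg. So do the versions used for wall-crossing in \cite{Boj,BKLT}.

Khan-Kinjo-Park-Safronov \cite{KKPS} proved Joyce's conjecture on classes of $(-1)$-shifted Lagrangians; see the summary in \cite{DHKSV}. This gives a sheaf-theoretic approach to DT4 classes of derived Artin stacks in Borel-Moore homology. K-theoretic Lagrangian classes are studied in \cite{CTZ,CO}. It may be possible to derive the homological realization of Corollary \ref{Cor.Derived} from \cite{KKPS}, but we do not know of such a statement in the literature. Our argument works in Chow groups and needs only obstruction theories.

Fourier transforms on Borel-Moore homology go back at least to \cite{EM}, and Fourier transforms of motivic sheaves on derived vector bundles appear in \cite{FK,Zhou}. Kinjo \cite{Kin} related virtual classes to the Fourier-Sato transform. We construct $\cF$ directly and do not compare it with these transforms.

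We borrow several techniques. The normal form in Lemma \ref{Lem.Normal} is a version of Ranicki's algebraic surgery \cite{Ran}. Two-parameter deformations were used for functoriality in \cite{KKP}. The approximations in \S\ref{ss.Approx} combine Jouanolou's trick with Totaro's \cite{Tot}, and Appendix \ref{App} adapts the blowup method of \cite{KP}. We rely on the foundations in \cite{HKR,Khan}.

\subsection*{Outline}

In \S\ref{S.Euler} we define localized square root Euler classes of complexes. In \S\ref{S.Fourier} we construct the Fourier transform and prove the statement about complexes. In \S\ref{S.Main} we prove Theorem \ref{Thm.Intro} and its corollaries, and in \S\ref{S.Lefschetz} we prove Theorem \ref{Thm.Lefschetz}. Appendix \ref{App} contains the facts about Chow groups that we use.

\subsection*{Notations and conventions}
\begin{itemize}
\item A \emph{stack} is an underived Artin $n$-stack of finite type over $\C$, for some $n$, whose groups $\pi_1$ are affine and whose higher homotopy groups are unipotent. These are the special stacks of \cite{Toen}. For $n=1$ they are the algebraic stacks with affine stabilizers. They are closed under (underived) fiber products. Points are $\C$-points.
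\item $A_*$ is Khan's Chow homology \cite{Khan} with $\Z[1/2]$-coefficients. For $n=1$ it is Kresch's Chow group \cite{Kresch}.
\item Complexes live in the derived $\infty$-category. A \emph{strict complex} is a bounded complex of vector bundles. We identify a vector bundle with its total space, and products of spaces over a common base are fiber products.
\item For a perfect complex $V$, the stack of its sections is $|V|:T\mapsto\Map(\sO_T,V_T)$, and $\tau$ is the tautological section of $V$ on $|V|$. If $V$ is strict, we put $Z(V)=\{x\in V^0:dx=0\}$.
\item We put $\fC(\EE)(T)=\Map(\EE_T,\sO_T[1])$, so that $\fC(\EE)=|\EE\dual[1]|$ for perfect $\EE$. The truncated cotangent complex is $\bL_g=\trunc\LL_g$.
\item Orthogonal bundles and complexes have even rank. In odd rank the virtual cycles are zero by convention.
\end{itemize}

\section{Square root Euler class of complexes}\label{S.Euler}

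In this section, we attach a localized square root Euler class to an isotropic section of an orthogonal complex of any amplitude on any stack.

\subsection{Chow groups and orthogonal bundles}

An \emph{affine bundle stack} is a torsor under $|P|$, where $P$ is perfect of tor-amplitude $\leq0$. For example, if $V$ is strict, then $Z(V)\to|V|$ is a torsor under $|V^{<0}[-1]|$. We use the following facts from \S\ref{ss.Chow}.
\begin{enumerate}
\item[C1)] Pullback along an affine bundle stack is an isomorphism.
\item[C2)] Restriction to an open substack is surjective, and its kernel consists of the classes pushed forward from the complement. It is bijective on $A_k$ if the complement has dimension less than $k$.
\item[C3)] For a function $t:\cB\to\A^1$ there are Gysin maps $\gamma\mapsto\gamma_\lambda\in A_*(\cB_\lambda)$ to the fibers. They kill the classes pushed forward from a fiber.
\end{enumerate}

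Two consequences will be used repeatedly. First, if $\cB=\cB_0\times B$ with $B\subseteq\A^1$ open, then every class is pulled back from $\cB_0$, so $\gamma_\lambda$ does not depend on $\lambda\in B$. In particular, nonzero scalars act trivially on $A_*(|V|)$. Second, if $\cB|_{t\neq0}=\cB_1\times\Gm$, then every class on $\cB_1$ has the form $\gamma_1$, and $\gamma_1$ determines $\gamma_0$. This defines the \emph{specialization} $A_*(\cB_1)\to A_*(\cB_0)$.

An orientation of an orthogonal bundle $E$ singles out one of the two families of maximal isotropic subspaces in each fiber, called \emph{positive}. A sum of positive subspaces is positive. For an isotropic subbundle $K$, we orient $K^\perp/K$ so that the positive subspaces are those with positive preimage. We orient $H(K)=K\oplus K\dual$ so that $K$ is positive. Then $K\dual$ is positive exactly when $\rk K$ is even.

\begin{proposition}[Orthogonal bundles]\label{Prop.Bundle}
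For an isotropic section $s$ of an oriented orthogonal bundle $E$ on a stack $\cB$, there is an operation
\[\sqe(E,s):A_*(\cB)\to A_{*-\frac12\rk E}(\cB(s)),\]
where $\cB(s)$ is the zero locus. These operations commute with smooth pullbacks, proper representable pushforwards, Gysin maps, localized Euler classes, and each other. They change sign with the orientation, and they agree with those of \cite{OT} on schemes. Moreover:
\begin{enumerate}
\item If $K\subset E$ is an isotropic subbundle and $s\in\Gamma(K^\perp)$, then
\[\sqe(E,s)=e(K,s)\circ\sqe(K^\perp/K,\bar s).\]
\item If $s_1$ and $s_2$ are isotropic, then
\[\sqe(E_1\oplus E_2,(s_1,s_2))=\sqe(E_1,s_1)\circ\sqe(E_2,s_2).\]
\end{enumerate}
\end{proposition}

For schemes this is due to \cite{OT,KP}. We give a proof for stacks in \S\ref{ss.Bundle}.

\subsection{Approximations}\label{ss.Approx}

A \emph{$c$-approximation} $\cB'\to\cB$ is a finite composition of open substacks of affine bundle stacks whose complements have codimension greater than $c\geq0$ in every fiber. It is smooth and surjective, and any two are dominated by their fiber product. By C1 and C2, for every stack $\mathcal T$ over $\cB$, pullback to $\mathcal T\times_\cB\cB'$ is bijective on $A_k(\mathcal T)$ when $k\geq\dim\mathcal T-c$.

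\begin{lemma}[Resolution principle]\label{Lem.Resolution}
Let $\cB$ be a stack and let $c\geq0$.
\begin{enumerate}
\item Let $P$ be a strict complex. After pullback to an affine bundle stack, any given map $\sO\to P$ is represented by a cocycle in $P^0$. Likewise, any given homotopy between two cocycles is represented by a section of $P^{-1}$.
\item After pullback to a $c$-approximation, any given perfect complex of tor-amplitude $[m,n]$ is represented by a strict complex in degrees $[m,n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pull back $Z(P)\to|P|$ along the given section. For cocycles $x$ and $x'$, the space $\{y\in P^{-1}:dy=x-x'\}$ is a torsor under $|P^{<-1}[-2]|$ over the stack of homotopies between them. Pull it back along the given homotopy.

(2) We use induction on $n-m$, the case $m=n$ being clear. The affine bundle stack $|P[n]^{\oplus r}|$ carries a universal map $\sO^r[-n]\to P$. Consider the open substack where this map is surjective on $h^n$. Over a point $z$, its complement has codimension $r+1-\dim H^n(P_z)$ or is empty, so it is a $c$-approximation for large $r$. On it, the cone $P'$ of the universal map has tor-amplitude $[m,n-1]$. By induction and (1), we can represent $P'$ by a strict complex and $P'\to\sO^r[1-n]$ by a chain map. The fiber of this chain map represents $P$.
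\end{proof}

Applying (1) to Hom complexes, we can represent finitely many maps and homotopies by chain maps and chain homotopies, and we can split exact sequences of vector bundles. From now on we pass to $c$-approximations with $c\gg0$ whenever needed. We identify Chow groups along them and along affine bundle stacks.

\subsection{Orthogonal complexes}

An \emph{orthogonal complex} is a perfect complex $V$ with a non-degenerate form $\theta_V:\Sym^2V\to\sO$. We write $q(x)=\theta_V(x,x)$. It is \emph{strict} if $V$ is a strict complex and $\theta_V$ is a chain map that induces an isomorphism of complexes $V\cong V\dual$. An example is the hyperbolic complex $H(N)=N\oplus N\dual$ of a strict complex $N$.

\begin{lemma}[cf.\ {\cite[Proposition 4.1]{OT}}]\label{Lem.Model}
On an approximation, every orthogonal complex has a strict model.
\end{lemma}

\begin{proof}
Represent the complex by a strict complex $P$, and the form by a symmetric chain map $\theta:P\to P\dual$. Consider the quadratic form $\theta(x,x)+2\xi(dx)$ on $P^0\oplus(P^1)\dual$. Up to signs, its bilinear form is a differential of the acyclic complex $\cone(\theta)$. Hence its radical is a subbundle, and the quotient $E$ is an orthogonal bundle. Then
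\[\left[\cdots\to(P^2)\dual\to(P^1)\dual\to E\to P^1\to P^2\to\cdots\right]\]
is a strict orthogonal complex. Map $P$ to it by $\theta$ in negative degrees, by $x\mapsto(x,0)$ in degree zero, and by the identity in positive degrees. This map preserves the forms, and it is a quasi-isomorphism because $\cone(\theta)$ is acyclic.
\end{proof}

\begin{lemma}[Strictifying a homotopy]\label{Lem.Homotopy}
Let $U$ be a strict orthogonal complex, and let $W$ be a strict complex with a possibly degenerate symmetric chain form $\theta_W$. Let $u:W\to U$ be a chain map, and let $\eta$ be a symmetric chain homotopy from $u^*\theta_U$ to $\theta_W$. Put $C=\cone(\id_W)$. Then $u$ lifts to an embedding $W\to U\oplus H(C)$ by subbundles that preserves the forms strictly, in such a way that $\eta$ corresponds to the constant homotopy.
\end{lemma}

\begin{proof}
A chain map $W\to C\dual$ is the same as a chain pairing on $W$ together with a null-homotopy of it. Let $\kappa$ correspond to $\frac12(\theta_W-u^*\theta_U,\eta)$, and let $\iota:W\to C$ be the inclusion. The contraction of $C$ gives a null-homotopy of the form on $H(C)$. This form and its null-homotopy pull back along $(\iota,\kappa)$ to $\theta_W-u^*\theta_U$ and $\eta$. So $(u,\iota,\kappa)$ is the required lift.
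\end{proof}

Apply this to two strict models $V_1$ and $V_2$ of the same orthogonal complex. A non-degenerate subcomplex splits off orthogonally, so on an approximation
\begin{equation}\label{Eq.Stable}
V_2\oplus H(C)=V_1\oplus A
\end{equation}
for an acyclic strict orthogonal complex $A$. Note that $Z(A)=d(A^{-1})$ is a maximal isotropic subbundle of $A^0$.

For a strict model $V$ and a point $z$, the space $H^0(V_z)$ is the reduction of $V^0_z$ by $d(V_z^{-1})$. An \emph{orientation} of an orthogonal complex is a choice of orientations of the spaces $H^0(V_z)$ that is induced by an orientation of the bundle $V^0$, for a strict model on a smooth cover. By \eqref{Eq.Stable}, it then comes from an orientation of $V^0$ in every strict model. This is the convention of \cite{OT}.

\subsection{Localized square root Euler class}

Let $V$ be an oriented orthogonal complex on $\cB$. Let $s:\sO\to V$ be \emph{isotropic}, which means that the function $q(s)$ vanishes. Its \emph{zero locus} is the fiber product $\cB(s)=\cB\times_{s,|V|,0}\cB$. This need not be a substack of $\cB$.

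On an approximation, choose a strict model of $V$ and a cocycle $x$ representing $s$. On the total space of $V^{-1}$, with coordinate $y$, the section $x-dy$ of $V^0$ is isotropic. Its zero locus $R$ is an affine bundle stack over the pullback of $\cB(s)$.

\begin{definition}\label{Def.Euler}
The \emph{localized square root Euler class} is the composition
\[\sqe(V,s):A_*(\cB)\xrightarrow{\pr^*}A_*(V^{-1})\xrightarrow{\sqe(V^0,\,x-dy)}A_*(R)\cong A_*(\cB(s)).\]
It lowers dimension by $\frac12\rk V$.
\end{definition}

\begin{lemma}
The map $\sqe(V,s)$ does not depend on the choices. It commutes with smooth pullbacks, proper representable pushforwards, and Gysin maps.
\end{lemma}

\begin{proof}
The construction is compatible with passing to a further approximation. By Lemma \ref{Lem.Resolution}(1), two representatives of $s$ in one model differ by a coboundary $dy_0$, where $y_0$ represents the given homotopy between them. Translation by $y_0$ identifies the two constructions over $\cB(s)$.

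By \eqref{Eq.Stable}, it remains to compare $(V,x)$ with $(V\oplus A,(x,0))$ for acyclic $A$. The subbundle $K=d(A^{-1})\subset A^0$ is positive. By Proposition \ref{Prop.Bundle}(1), the second construction differs from the first by pullback to $A^{-1}$ followed by $e(K,-dy)$. Since $A^{-1}\to K$ is surjective, this is the pullback to its kernel. That is exactly how the two spaces $R$ differ.

The last assertion follows from Proposition \ref{Prop.Bundle}, since models can be pulled back.
\end{proof}

\begin{remark}[Dropping variables]\label{Rem.Drop}
Let $v:W\to V$ be a chain map of strict complexes, with $V$ strict orthogonal. Let $\cQ\subset|W|$ be a closed substack on which $v\tau$ is isotropic, and let $\widetilde\cQ\subset Z(W)$ be its preimage. Suppose that $G\subset V^{-1}$ is a subbundle with $W^{-1}\oplus G\to V^{-1}$ surjective. Then $\sqe(V,v\tau)$ can be computed with the section $vx-dy$ on $\widetilde\cQ\times G$.

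Indeed, pull back Definition \ref{Def.Euler} along this surjection. The section becomes $v(x-dy')-dy$ on $\widetilde\cQ\times W^{-1}\times G$. The substitution $x\mapsto x+dy'$ is an automorphism over $\cQ$, and after it everything is pulled back from $\widetilde\cQ\times G$.
\end{remark}

\section{Fourier transform}\label{S.Fourier}

In this section, we construct the Fourier transform and prove the part of Theorem \ref{Thm.Intro} that concerns only complexes. We work over a fixed stack $\cB$, and we put
\[N^\dagger=N\dual[-1].\]

\subsection{Lagrangian correspondences}

\begin{definition}\label{Def.Lagrangian}
Let $U$ and $V$ be orthogonal complexes, and let $U\xleftarrow{u}W\xrightarrow{v}V$ be maps from a perfect complex. Let $N$ be the fiber of $v$. A \emph{Lagrangian structure} is a homotopy $\eta:u^*\theta_U\simeq v^*\theta_V$ in $\Map(\Sym^2W,\sO)$ for which the square
\[\xymatrix{W\ar[r]^u\ar[d]_v&U\ar[d]^{u\dual}\\ V\ar[r]^{v\dual}&W\dual}\]
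is cartesian. Equivalently, the induced map from the fiber of $u$ to $N^\dagger$ is an equivalence. We use it to identify these two complexes.
\end{definition}

The sign of this identification will not matter, since $-1$ acts trivially on $A_*(|N^\dagger|)$.

\begin{lemma}[Normal form]\label{Lem.Normal}
On an approximation, every Lagrangian correspondence is equivalent to one of the following form. The complex $U$ is strict orthogonal, $N\subset U$ is a subcomplex of subbundles on which the form vanishes,
\[W=N^\perp,\qquad V=N^\perp/N,\]
and $\eta$ is constant. The fiber of $u$ is then $(U/N^\perp)[-1]=N^\dagger$.
\end{lemma}

\begin{proof}
Choose strict models of all the data. By adding a contractible summand to $W$, we may assume that $v$ is surjective in each degree. Apply Lemma \ref{Lem.Homotopy} with $\theta_W=v^*\theta_V$. We may then assume that $W\subset U$ and that $\eta$ is constant. The kernel $N$ of $v$ is orthogonal to $W$, so $N\subset W\subset N^\perp$. The Lagrangian condition says that $U/W\to U/N^\perp=N\dual$ is a quasi-isomorphism. Hence $W\to N^\perp$ and $V\to N^\perp/N$ are quasi-isomorphisms, and they preserve the forms.
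\end{proof}

Now suppose that $U$ and $V$ are oriented. For a point $z$, let $\overline W_z$ be the quotient of $H^0(W_z)$ by the radical of its quadratic form. In a normal form, put $K=N_z^0$ and $B=d(U_z^{-1})$. The cocycles in $W^0_z$ form the space $(K+B)^\perp$. It follows that $H^0(W_z)$ has coisotropic image in both $H^0(U_z)$ and $H^0(V_z)$. The two resulting reductions are the reductions of $U_z^0$ by
\[J_1=B+(K\cap B^\perp)\qquad\text{and}\qquad J_2=K+(B\cap K^\perp),\]
and both are equal to $\overline W_z$. So $\overline W_z$ inherits one orientation from $U$ and one from $V$. Let $\delta(z)=1$ if they agree and $\delta(z)=-1$ otherwise. Define
\begin{equation}\label{Eq.Sign}
\varepsilon(z)=\delta(z)\cdot(-1)^{\sum_{i>0}\dim H^i(N_z)}.
\end{equation}
This does not depend on the normal form.

\begin{lemma}\label{Lem.Sign}
In a normal form, the orientation of $V^0$ is $(-1)^{\rk N^{>0}}\varepsilon$ times the orientation obtained by reducing $U^0$ by $N^0$. In particular, $\varepsilon$ is locally constant.
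\end{lemma}

\begin{proof}
Let $r$ be the rank of $d:N^0_z\to N^1_z$. The non-degenerate quotient of $K+B$ has dimension $2r$, and the images of $J_1$ and $J_2$ in it are transversal maximal isotropic subspaces. So reducing $U^0_z$ by $J_1$ and by $J_2$ gives orientations of $\overline W_z$ that differ by $(-1)^r$. Finally, $\rk N^{>0}\equiv r+\sum_{i>0}\dim H^i(N_z)\pmod 2$.
\end{proof}

For any perfect complex $N$, there is a Lagrangian correspondence
\begin{equation}\label{Eq.Hyperbolic}
H(N)\leftarrow N\to0.
\end{equation}
We orient the complex $H(N)$ so that $\varepsilon=1$. If $N$ is strict, this is $(-1)^{\rk N^{>0}}$ times the standard orientation of the bundle $H(N^0)$.

\subsection{Main result}

On $|N|$, the section $(\tau,0)$ of $H(N)$ is isotropic, and its zero locus is $|N^\dagger|$.

\begin{definition}[Fourier transform]\label{Def.Fourier}
The \emph{Fourier transform} of $N$ is
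\[\cF_N=\sqe(H(N),(\tau,0)):A_*(|N|)\to A_{*-\rk N}(|N^\dagger|).\]
For $N=\EE\dual[1]$, this is the map $\cF$ of the introduction.
\end{definition}

Suppose that $N$ is strict. The section $(x,d\dual w)$ of $H(N^0)$ on $Z(N)\times(N^1)\dual$ is isotropic, with zero locus $Z(N^\dagger)$. By Remark \ref{Rem.Drop},
\begin{equation}\label{Eq.Explicit}
\cF_N=(-1)^{\rk N^{>0}}\sqe\left(H(N^0),(x,d\dual w)\right)\circ\pr^*.
\end{equation}
Replacing $w$ by $-w$ does not change this map.

For a Lagrangian correspondence, let $\cQ(W)\subset|W|$ be the zero locus of the function $q(u\tau)=q(v\tau)$. On $\cQ(W)$, the sections $u\tau$ and $v\tau$ are isotropic, with zero loci $|N^\dagger|$ and $|N|$ respectively.

\begin{theorem}\label{Thm.Linear}
For every Lagrangian correspondence of oriented orthogonal complexes, we have
\[\sqe(U,u\tau)=\varepsilon\cdot\cF_N\circ\sqe(V,v\tau):A_*(\cQ(W))\to A_*(|N^\dagger|).\]
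\end{theorem}

\begin{proof}
Take a normal form. After a further approximation, there is a splitting
\[U^0=N^0\oplus V^0\oplus(N^0)\dual,\qquad q(x_1,x_2,x_3)=q(x_2)+2\langle x_1,x_3\rangle,\]
in which $W^0=N^0\oplus V^0$. Let $\widetilde\cQ=\{x\in Z(W):q(x)=0\}$, and fix a class $\gamma\in A_*(\widetilde\cQ)=A_*(\cQ(W))$.

Consider the family
\[\cM=\left\{(x,\xi,t)\in Z(W)\times V^0\times\A^1:\ x_2=t\xi,\ \ q(\xi)=0\right\}.\]
Over $t\neq0$ it is $\widetilde\cQ\times\Gm$, and $\cM_0=Z(N)\times\{\xi\in V^0:q(\xi)=0\}$. Choose $\Gamma\in A_*(\cM)$ with $\Gamma_1=\gamma$.

The section $\xi$ of $V^0$ is isotropic, with zero locus $Z(N)\times\A^1$. So $\sqe(V^0,\xi)\Gamma$ has the same restriction to $t=0$ and to $t=1$. By Remark \ref{Rem.Drop} with $G=0$, this says that
\begin{equation}\label{Eq.Step1}
\sqe(V^0,\xi)\Gamma_0=\sqe(V,v\tau)\gamma\in A_*(Z(N)).
\end{equation}

For $y\in U^{-1}$, write $dy=(z_1,z_2,z_3)$. On $\cM\times U^{-1}$, define a section of $U^0$ by
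\[\sigma=\left(x_1-t^2z_1,\ \ \xi-tz_2,\ \ -z_3\right).\]
Using $x_2=t\xi$ and $x_3=0$, we compute
\[q(\sigma)=q(\xi)-2\theta_U(x,dy)+t^2q(dy).\]
All three terms vanish, since $q(\xi)=0$, $dx=0$ and $d^2=0$. Thus $\sigma$ is isotropic. It vanishes exactly where $z_3=0$, $\xi=tz_2$ and $x=t^2dy$, and these equations imply the equations of $\cM$. Hence its zero locus is the constant family
\[R\times\A^1,\qquad R=\{y\in U^{-1}:z_3=0\}.\]
Here $R$ is the preimage of $Z(N^\dagger)$ under the surjection $U^{-1}\to(N^1)\dual$, which we write as $y\mapsto w$. We have $z_3=\pm d\dual w$.

It follows that $\sqe(U^0,\sigma)\pr^*\Gamma$ has the same restriction to $t=1$ and to $t=0$. At $t=1$ we have $\sigma=x-dy$, so the restriction is $\sqe(U,u\tau)\gamma$. At $t=0$, the section $\sigma$ is the sum of the isotropic sections $(x_1,-z_3)$ of $H(N^0)$ and $\xi$ of $V^0$. By Proposition \ref{Prop.Bundle}(2) and Lemma \ref{Lem.Sign}, the restriction is
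\[(-1)^{\rk N^{>0}}\varepsilon\cdot\sqe\left(H(N^0),(x_1,-z_3)\right)\pr^*\left(\sqe(V^0,\xi)\Gamma_0\right).\]
By \eqref{Eq.Explicit} and \eqref{Eq.Step1}, this is $\varepsilon\cdot\cF_N\sqe(V,v\tau)\gamma$.
\end{proof}

\subsection{Basic properties}

\begin{corollary}[Fourier inversion]\label{Cor.Inversion}
We have $\cF_{N^\dagger}\circ\cF_N=(-1)^{\rk N}$. In particular, $\cF_N$ is an isomorphism.
\end{corollary}

\begin{proof}
Apply Theorem \ref{Thm.Linear} to the reverse $0\leftarrow N\to H(N)$ of \eqref{Eq.Hyperbolic}. Reversing keeps $\delta$ and replaces $N$ by $N^\dagger$ in \eqref{Eq.Sign}. Since $H^i(N^\dagger_z)=H^{1-i}(N_z)\dual$, it multiplies $\varepsilon$ by $(-1)^{\rk N}$.
\end{proof}

Consider a distinguished triangle $N_1\to N\to\Lambda$, where $\Lambda$ has tor-amplitude $\leq0$. Then $\iota:|N^\dagger|\to|N_1^\dagger|$ is a closed immersion. Also $|N_1|$ is the preimage in $|N|$ of the zero section of the smooth stack $|\Lambda|$, so there is a refined Gysin map $0^!_\Lambda:A_*(|N|)\to A_*(|N_1|)$.

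\begin{proposition}\label{Prop.Intertwine}
We have $\iota_*\circ\cF_N=\cF_{N_1}\circ0^!_\Lambda$.
\end{proposition}

\begin{proof}
Choose strict models with $N^0=N_1^0\oplus\Lambda^0$ and $N^{>0}=N_1^{>0}$. Write $d(x,\lambda)=d_1x+d_2\lambda$. Then $0^!_\Lambda=e(\Lambda^0,\lambda):A_*(Z(N))\to A_*(Z(N_1))$. Consider the family
\[\cM=\{(x,\lambda,t)\in N_1^0\times\Lambda^0\times\A^1:d_1x+t\,d_2\lambda=0\}.\]
Extend a given class $\gamma$ on $\cM_1=Z(N)$ to a class $\Gamma$ on $\cM$. The zero locus of $\lambda$ is $Z(N_1)\times\A^1$, so $e(\Lambda^0,\lambda)\Gamma_0=0^!_\Lambda\gamma$.

On $\cM\times(N^1)\dual$, the section $(x,\lambda,d_1\dual w,t\,d_2\dual w)$ of $H(N^0)$ is isotropic. Its zero locus is closed in $Z(N_1^\dagger)\times\A^1$. Apply its localized square root Euler class to $(-1)^{\rk N^{>0}}\pr^*\Gamma$, and push forward to $Z(N_1^\dagger)\times\A^1$. At $t=1$ we get $\iota_*\cF_N\gamma$, by \eqref{Eq.Explicit}. At $t=0$ we get $\cF_{N_1}e(\Lambda^0,\lambda)\Gamma_0$, by Proposition \ref{Prop.Bundle}.
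\end{proof}

\section{Virtual pullback formula}\label{S.Main}

In this section, we prove the relative form of Theorem \ref{Thm.Intro} and deduce its corollaries.

\subsection{Main result}

For a morphism $g:\cY\to\cS$ of stacks, let $\fD_g$ be the classical truncation of the normal deformation of \cite{HKR}. A map from an affine scheme $T$ to $\fD_g$ consists of a map $T\to\cS$, a function $t$ on $T$, and a lift to $\cY$ of the derived zero locus of $t$. By \cite{HKR}, $\fD_g$ is an Artin stack. Over $t\neq0$ it is $\cS\times\Gm$, and its fiber over $t=0$ is $\fN_g=\fC(\LL_g)$. So it is a stack in our sense.

Let $M_g\subset\fD_g$ be the closure of $\cS\times\Gm$. Its special fiber is the intrinsic normal cone $\fC_g$, and we have the specialization map $\spe_g:A_*(\cS)\to A_*(\fC_g)$. There is a canonical map $\cY\times\A^1\to M_g$, which is the zero section at $t=0$. For any $b:\cZ\to\cY$, the functor of points shows that
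\begin{equation}\label{Eq.Cartesian}
\fD_{g\circ b}\times_{\fD_g}(\cY\times\A^1)=\fD_b.
\end{equation}

An \emph{obstruction theory} for $g$ is a map $\EE\to\bL_g$ from a perfect complex whose cone lies in degrees $\leq-2$. It induces a closed immersion $\fN_g\hookrightarrow\fC(\EE)$; see \cite{BF,AP}. We also write $\spe_g$ for the compositions to $A_*(\fN_g)$ and $A_*(\fC(\EE))$.

The obstruction theory is \emph{perfect} if $\EE$ has tor-amplitude $\geq-1$. In that case $\fC(\EE)$ is an affine bundle stack, and the virtual pullback is $g^!=\spe_g:A_*(\cS)\to A_*(\fC(\EE))\cong A_*(\cY)$. It is \emph{symmetric} if $V=\EE\dual[1]$ is an oriented orthogonal complex. A symmetric obstruction theory satisfies the \emph{isotropic condition} if $q(\tau)$ vanishes on $\fC_g\subset|V|$.

\begin{definition}[Square root virtual pullback]
For a symmetric obstruction theory that satisfies the isotropic condition, we put
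\[\sqrt{g^!}:A_*(\cS)\xrightarrow{\spe_g}A_*(\fC_g)\xrightarrow{\sqe(V,\tau)}A_*(\cY).\]
If $\cS=\spec\C$, we put $[\cY]\virt=\sqrt{g^!}[\spec\C]$.
\end{definition}

For quasi-projective schemes this is \cite[Definition 1.13]{Park}, by Remark \ref{Rem.Drop} with $W=V$ and $G=0$. It also agrees with the extension in \cite[Appendix A]{Park}, which is characterized by compatibility with projective pushforwards and smooth pullbacks.

Now let $f:\cX\to\cS$ and $g:\cY\to\cS$ have symmetric obstruction theories $\EE_f$ and $\EE_g$. Let $\cX\xleftarrow{a}\cZ\xrightarrow{b}\cY$ be morphisms over $\cS$, and let $h:\cZ\to\cS$ be the structure map.

\begin{definition}[Compatibility condition]\label{Def.Compatibility}
A \emph{Lagrangian correspondence of obstruction theories} consists of:
\begin{enumerate}
\item an obstruction theory $\DD\to\bL_h$ and maps $\alpha$, $\beta$ for which the diagram
\[\xymatrix{a^*\EE_f\ar[r]^\alpha\ar[d]&\DD\ar[d]&b^*\EE_g\ar[l]_\beta\ar[d]\\ \trunc a^*\bL_f\ar[r]&\bL_h&\trunc b^*\bL_g\ar[l]}\]
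commutes up to homotopy;
\item a Lagrangian structure on the dual maps from $W=\DD\dual[1]$ to $U=a^*\EE_f\dual[1]$ and $V=b^*\EE_g\dual[1]$.
\end{enumerate}
\end{definition}

Put $\EE_a=\cone(\alpha)$ and $\EE_b=\cone(\beta)$. Then $\fC(\EE_b)=|N|$ and $\fC(\EE_a)=|N^\dagger|$. Let $\bL_b'$ be the cone of $\trunc b^*\bL_g\to\bL_h$, so that $\trunc\bL_b'=\bL_b$.

\begin{lemma}\label{Lem.Fill}
Every map $\phi:\EE_b\to\bL'_b$ that completes the right square to a morphism of distinguished triangles gives an obstruction theory for $b$. The resulting map $\spe_b:A_*(\cY)\to A_*(\fC(\EE_b))$ does not depend on $\phi$. The same holds for $a$.
\end{lemma}

\begin{proof}
The first assertion follows from the long exact sequences. If $\phi_0$ and $\phi_1$ are two such maps, then $(1-t)\phi_0+t\phi_1$ is such a map over $\cZ\times\A^1$. It gives a closed immersion $\fN_b\times\A^1\hookrightarrow\fC(\EE_b)\times\A^1$. Hence the pushforwards at $t=0$ and $t=1$ agree.
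\end{proof}

\begin{theorem}[Virtual pullback formula]\label{Thm.Main}
Consider a Lagrangian correspondence of obstruction theories, and assume that $\EE_f$ and $\EE_g$ satisfy the isotropic condition. Then
\[\spe_a\circ\sqrt{f^!}=\varepsilon\cdot\cF\circ\spe_b\circ\sqrt{g^!}:A_*(\cS)\to A_*(\fC(\EE_a)).\]
\end{theorem}

Theorem \ref{Thm.Intro} is the case $\cS=\spec\C$.

\subsection{Deformation to the normal cone}

We first compute the specialization of a square root virtual pullback along an arbitrary morphism $b:\cZ\to\cY$. Put $h=g\circ b$ and
\[\fP=\fN_h\times_{\fN_g}\fC_g.\]
This is a closed substack of $\fN_h$, and it contains $\fC_h$ because $\fD_h\to\fD_g$ maps $M_h$ into $M_g$. Let $\xi$ denote the pullback of the tautological section of $V=\EE_g\dual[1]$ along any map to $\fC_g$. It is isotropic. By \eqref{Eq.Cartesian}, its zero locus on $\fP$ is $\fN_b$.

\begin{proposition}\label{Prop.Specialization}
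The map $\spe_b\circ\sqrt{g^!}:A_*(\cS)\to A_*(\fN_b)$ is the composition
\[A_*(\cS)\xrightarrow{\spe_h}A_*(\fP)\xrightarrow{\sqe(V,\xi)}A_*(\fN_b).\]
\end{proposition}

\begin{proof}
Let $s,t$ be coordinates on $\A^2$, and let $M_g^{(2)}$ be the pullback of $M_g$ along $st:\A^2\to\A^1$. The derived zero locus of $t$ maps to that of $st$. Restricting lifts along this map gives a morphism
\[\mu:M_g^{(2)}\to\fD_g\]
over the coordinate $t$. It is compatible with the canonical maps from $\cY\times\A^2$ and $\cY\times\A^1$. On Koszul complexes, the map of zero loci multiplies the generator by $s$. So $\mu$ is the inclusion of $M_g$ at $s=1$, and at $s=0$ it is the composition $\fC_g\times\A^1\to\cY\times\A^1\to\fD_g$.

Define
\[\cM=\fD_h\times_{\fD_g,\,\mu}M_g^{(2)}.\]
Over $st\neq0$ this is $\cS\times\Gm^2$. Moreover,
\[\cM|_{t=1}=M_g,\qquad\cM|_{s=1}=\fD_h\times_{\fD_g}M_g\supset M_h,\qquad\cM|_{(s,t)=(1,0)}=\fP.\]
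Given $\gamma\in A_*(\cS)$, extend its pullback on $\cS\times\Gm^2$ to a class $\Gamma\in A_*(\cM)$. Write $\Gamma_{s,t}$ for its Gysin restriction to a fiber, which can be taken in either order. Then
\[\Gamma_{0,1}=\spe_g\gamma\in A_*(\fC_g),\qquad\Gamma_{1,0}=\spe_h\gamma\in A_*(\fP).\]

Over $st=0$, the stack $\cM$ maps to $\fC_g$, so it carries the isotropic section $\xi$. By \eqref{Eq.Cartesian}, the zero locus of $\xi$ is the part of $\fD_b\times\A^1_s$ lying over $st=0$. This is $\fD_b$ over the axis $s=0$, and it is $\fN_b\times\A^1$ over the axis $t=0$.

On the first axis, $\sqe(V,\xi)(\Gamma|_{s=0})$ is a class on $\fD_b$ whose restriction to $t=1$ is $\sqrt{g^!}\gamma$. Hence
\[\sqe(V,\xi)\Gamma_{0,0}=\spe_b\sqrt{g^!}\gamma.\]
On the second axis, $\sqe(V,\xi)(\Gamma|_{t=0})$ is a class on $\fN_b\times\A^1$. Its restrictions to $s=0$ and $s=1$ agree, so
\[\sqe(V,\xi)\Gamma_{0,0}=\sqe(V,\xi)\,\spe_h\gamma.\qedhere\]
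\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Main}]
Choose homotopies for the two squares in Definition \ref{Def.Compatibility}. By Lemma \ref{Lem.Fill}, we may use the induced maps of cones as the obstruction theories for $a$ and $b$.

The closed immersion $\fP\subset\fN_h\hookrightarrow|W|$ identifies $\xi$ with $v\tau$. So it factors through $\cQ(W)$, and on zero loci it induces the immersion $\fN_b\hookrightarrow|N|$. For $\gamma\in A_*(\cS)$, let $\zeta\in A_*(\cQ(W))$ be the pushforward of $\spe_h\gamma\in A_*(\fC_h)$. Proposition \ref{Prop.Specialization} gives
\[\spe_b\sqrt{g^!}\gamma=\sqe(V,v\tau)\zeta\in A_*(|N|).\]
The same argument for $a$ gives
\[\spe_a\sqrt{f^!}\gamma=\sqe(U,u\tau)\zeta\in A_*(|N^\dagger|),\]
with the same class $\zeta$. Now apply Theorem \ref{Thm.Linear}.
\end{proof}

\subsection{Special cases}

\begin{corollary}[Derived correspondences]\label{Cor.Derived}
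Let $\mathbf X\leftarrow\mathbf Z\to\mathbf Y$ be a Lagrangian correspondence of oriented $(-2)$-shifted symplectic derived Artin stacks. Assume that the three classical truncations are algebraic stacks of finite type with affine stabilizers. Then \eqref{Eq.Intro} holds.
\end{corollary}

\begin{proof}
Restrict the three cotangent complexes, the underlying $2$-forms, and the Lagrangian homotopy to the classical truncations. This gives the data of Definition \ref{Def.Compatibility}. For derived schemes, the isotropic condition follows from the Darboux theorem \cite{BBJ}; see \cite[Example 1.17]{Park}.

By \cite[Theorem 2.10]{BBBJ}, a stack $\mathbf X$ has smooth charts $\mathbf U\to\mathbf X$ with maps $\mathbf U\to\mathbf U'$ to $(-2)$-shifted symplectic derived schemes. These maps are isomorphisms on classical truncations, and the two forms agree on $\mathbf U$. The intrinsic normal cones of the charts form a smooth cover of the intrinsic normal cone of $\cX$, and $q(\tau)$ pulls back to the corresponding function for $\mathbf U'$. Hence it vanishes.
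\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.TwoSided}]
The proof works over any base $\cS$. The cones of $\KK_b\to\EE_b$ and of the dual map $\KK_a\to\EE_a$ lie in degrees $\leq-2$. So $\KK_a$ and $\KK_b$ are perfect obstruction theories.

Apply Proposition \ref{Prop.Intertwine} with $\Lambda=\KK_b\dual[1]$ and $N_1=\KK_a[-2]$. Here $N_1$ has tor-amplitude $\geq1$, so $|N_1|=\cZ$ and $0_\Lambda^!\circ\spe_b=b^!$. By \eqref{Eq.Explicit}, $\cF_{N_1}$ is $(-1)^{\rk\KK_a}$ times the pullback to the affine bundle stack $|N_1^\dagger|=\fC(\KK_a)$. The formula follows by applying $\iota_*$ to Theorem \ref{Thm.Main}.
\end{proof}

Park's compatibility condition \cite[Definition 2.1]{Park} is stated in the triangulated category and does not specify a homotopy. For $b:\cX\to\cY$ over $\cS$, it asks for two morphisms of distinguished triangles
\begin{equation}\label{Eq.ParkDiagram}
\vcenter{\xymatrix{
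\DD\dual[2]\ar[r]^{\alpha\dual}\ar[d]_{\beta\dual}&\EE_f\ar[r]^{p}\ar[d]^\alpha&\EE_b\ar@{=}[d]\ar[r]&\\
b^*\EE_g\ar[r]^\beta\ar[d]&\DD\ar[r]^{p'}\ar[d]&\EE_b\ar[d]\ar[r]&\\
\trunc b^*\bL_g\ar[r]&\bL_f\ar[r]&\bL_b'\ar[r]&}}
\end{equation}
whose columns give the obstruction theories of $g$, $f$ and $b$. It also asks that the orientation of $b^*\EE_g$ be the reduction of that of $\EE_f$.

\begin{corollary}[Functoriality on stacks]\label{Cor.Park}
Let $\cX\xrightarrow{b}\cY\xrightarrow{g}\cS$ be any morphisms of stacks, and put $f=g\circ b$. Let $\EE_f$ and $\EE_g$ be symmetric obstruction theories that satisfy the isotropic condition, and let $\EE_b$ be a perfect obstruction theory. If they are compatible in Park's sense, then
\[\sqrt{f^!}=b^!\circ\sqrt{g^!}.\]
\end{corollary}

\begin{proof}
The complex $\cone(\alpha)=\EE_b\dual[3]$ has tor-amplitude $\leq-2$. Hence $\DD\to\bL_f$ is an obstruction theory. The forms $\alpha\alpha\dual$ and $\beta\beta\dual$ are homotopic. Since $\Sym^2$ is a direct summand of the tensor square, we can choose a symmetric homotopy $\eta$ between them. We claim that $\eta$ is a Lagrangian structure.

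Let $\psi:\EE_b\to\EE_b$ be the map that $\eta$ induces on the cones of the top two rows. Both $\psi$ and the identity complete the upper left square to a morphism of triangles. So $\kappa=\psi-1$ satisfies $\kappa\circ p=0$, and its composition with $\EE_b\to b^*\EE_g[1]$ is zero.

Now take the cohomology of the fibers at a point. The cohomology of $\EE_b$ lies in degrees $\geq-1$, and $\alpha$ is surjective in these degrees. Since $p=p'\circ\alpha$, we obtain
\[\operatorname{im}\kappa\subseteq\operatorname{im}p'=\operatorname{im}p\subseteq\ker\kappa.\]
Thus $\kappa^2=0$ on the cohomology of each fiber, and $\psi$ is an equivalence. This proves the claim.

Since $N=\EE_b\dual[1]$ has tor-amplitude $\leq0$, the condition on orientations says that $\varepsilon=1$. Apply the relative form of Corollary \ref{Cor.TwoSided} with $a=\id$ and $\KK_a=0$. By Lemma \ref{Lem.Fill}, its virtual pullback $b^!$ is the given one.
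\end{proof}

\subsection{Examples}

In both examples, $\cS=\spec\C$ and $\cX=\cY=\cZ=B$ is a smooth variety. We put $U=T_B[1]\oplus\Omega_B[-1]$, so that $[\cX]\virt=\pm[B]$.

\begin{example}[No pullback in general]\label{Ex.NoPullback}
Let $V=U\oplus H(\sO_B)$ and $W=U\oplus\sO_B$, where $\sO_B$ is one of the two isotropic summands. This is a Lagrangian correspondence with $\EE_b=\sO_B[2]$. We have $[\cY]\virt=\pm c_1(\sO_B)\cap[B]=0$. So no homomorphism $A_*(\cY)\to A_*(\cX)$ takes $[\cY]\virt$ to $[\cX]\virt$.
\end{example}

\begin{example}[Symmetry is needed]\label{Ex.Symmetry}
Let $B=\A^1$ with coordinate $z$, and let $N=[\sO\xrightarrow{z}\sO]$ in degrees $0$ and $1$. Put $V=U$ and $W=U\oplus N$, with $u$ and $v$ the projections. Since $N\cong N^\dagger$, there is a diagram \eqref{Eq.ParkDiagram}, in which $\EE_b$ has amplitude $[-2,-1]$. Up to sign, both specializations are the class of the zero section of $|N|=\{zx=0\}\subset\A^2$. By \eqref{Eq.Explicit}, $\cF$ takes this class to the sum of the two components, and these are linearly independent in $A_1$. So \eqref{Eq.Intro} fails. Outside the perfect case, the diagram \eqref{Eq.ParkDiagram} cannot replace D3.
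\end{example}

\section{Lefschetz principle}\label{S.Lefschetz}

In this section, we prove Theorem \ref{Thm.Lefschetz}. The main point is that the obstruction theory of $P(D)$ as a moduli space of \emph{pairs} is Lagrangian over $P(X)$.

\subsection{Comparison of obstruction theories}

Let $s:\sO\to F$ be the universal pair on $P(D)\times X$, and let $\pi$ be the projection to $P(D)$. Put $I=[\sO_{P(D)\times X}\to F]$ and $J=[\sO_{P(D)\times D}\to F]$. We write $\bR\cHom_D$ for sheaf Hom on $P(D)\times D$, and we suppress its pushforward to $P(D)\times X$. Define
\begin{gather*}
U=\bR\pi_*\bR\cHom(I,I)_0[2],\qquad\Lambda=\bR\pi_*\bR\cHom_D(J,J)_0[2],\\
N=\bR\pi_*\bR\cHom_D(J,F)[1].
\end{gather*}
Then $U\dual[1]$ is the restriction of the symmetric obstruction theory of $P(X)$, and $\Lambda\dual[1]$ is the standard perfect obstruction theory of $P(D)$. Also $N[-1]$ is the tangent complex of the derived moduli space of pairs on $D$ \cite[Remark 3.8]{Park}. So $N\dual[1]$ is another obstruction theory for $P(D)$.

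The complexes $I$ and $J$ define maps from this derived moduli space to the stacks of perfect complexes on $X$ and on $D$. The trace-free parts of their tangent maps are
\[N\to U\qquad\text{and}\qquad N\to\Lambda,\]
given by composition with $I\to J$ and $F[-1]\to I$, and with $F[-1]\to J$, respectively. The obstruction theories of $P(X)$ and $P(D)$ are also the trace-free parts of the tangent maps of the classifying morphisms \cite[Appendix A]{STV}. Hence both maps are compatible with the obstruction theories.

The cone of $\bR\cHom_D(J,F)[-1]\to\bR\cHom_D(J,J)_0$ is the cone of $\sO\to\bR\cHom_D(J,\sO)$, which is $\bR\cHom_D(F,\sO)[1]$. Since $K_D=L|_D$, Serre duality on $D$ gives a distinguished triangle
\begin{equation}\label{Eq.Triangle}
j^*\sL^\dagger\to N\to\Lambda.
\end{equation}

\begin{proposition}\label{Prop.Lagrangian}
The correspondence $U\leftarrow N\to0$ has a Lagrangian structure.
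\end{proposition}

Related Lagrangian structures for sheaves on a divisor appear in \cite{KPS}. We give a direct proof.

\begin{proof}
Put $A=\bR\cHom_D(J,F)[-1]$. By Serre duality on $X$, it suffices to show that $A\to\bR\cHom(I,I)_0$ is Lagrangian for the trace form on $P(D)\times X$.

Let $\cK=[L\dual\to\sO]$ be the Koszul dg algebra of the divisor. Call a dg $\cK$-module $P$ \emph{finite free} if its underlying graded module is $G\otimes\cK$ for a bounded graded vector bundle $G$. A $\cK$-linear endomorphism of $P$ acts in the same way on the two graded pieces $G$ and $G\otimes L\dual[1]$. So it has supertrace zero.

Suppose first that $F$ is represented by a finite free module $P$, and $s$ by a cocycle. Then $I=\sO\oplus P[-1]$ as a graded bundle, and $A$ is the subcomplex
\[A=\cEnd_\cK(P[-1])\oplus\cHom(\sO,P[-1])\subset\cEnd(I).\]
It is closed under composition and the supertrace vanishes on it. Hence $A\oplus\sO\cdot\id\subseteq A^\perp$. If $G$ has total rank $r$, then $A$ has total rank $2r^2+2r$ and $\cEnd(I)$ has total rank $(2r+1)^2$. So $A^\perp=A\oplus\sO\cdot\id$, and the trace pairing gives an isomorphism
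\begin{equation}\label{Eq.Duality}
\cEnd(I)/(A\oplus\sO\cdot\id)\cong A\dual
\end{equation}
of bimodules over the dg algebra $A\oplus\sO\cdot\id$. Since $I$ has rank one, the left side is $\cEnd(I)_0/A$. This is the Lagrangian condition.

In general, resolve $F$ by attaching free cells $G_i\otimes\cK[i]$ for $i\geq0$, with $G_i$ a vector bundle and with $s$ among the generators. Let $P$ be the submodule generated by the cells with $i\leq m$. The fiber $F'$ of $P\to F$ lies in degrees $\leq-m$. As $F$ is perfect on the projective scheme $P(D)\times D$, for $m\gg0$ we have $P\simeq F\oplus F'$, with the cocycle corresponding to $(s,0)$.

Apply the previous paragraph to $P$. We obtain $\widetilde A\subset\cEnd(\widetilde I)$ with $\widetilde I\simeq I\oplus F'[-1]$. The projection $e$ onto $I$ is an idempotent of $H^0(\widetilde A\oplus\sO\cdot\id)$. The summands cut out by $\phi\mapsto e\phi e$ from $\cEnd(\widetilde I)$, $\widetilde A$ and $\widetilde A\oplus\sO\cdot\id$ are $\bR\cHom(I,I)$, $A$ and $A\oplus\sO\cdot e$. Restricting to these summands gives a null-homotopy of the trace on $A$ and a symmetric null-homotopy of the trace form on $A$.

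The isomorphism \eqref{Eq.Duality} for $\widetilde I$ is a bimodule map, so it intertwines $\phi\mapsto e\phi e$ with its transpose. It therefore restricts to an equivalence between $\cone(A\oplus\sO\cdot e\to\bR\cHom(I,I))$ and $A\dual$. As before, this cone is $\cone(A\to\bR\cHom(I,I)_0)$.
\end{proof}

\subsection{Comparison of virtual cycles}

\begin{proof}[Proof of Theorem \ref{Thm.Lefschetz}]
By Proposition \ref{Prop.Lagrangian}, Theorem \ref{Thm.Intro} applies to $P(X)\xleftarrow{j}P(D)\to\spec\C$. It gives
\[\spe_j[P(X)]\virt=\varepsilon\cdot\cF_N[\fC_{P(D)}]\in A_*(|N^\dagger|).\]
The composition $\fC_{P(D)}\to|N|\to|\Lambda|$ is the embedding that defines the Behrend-Fantechi class. So $0^!_\Lambda[\fC_{P(D)}]=0_*[P(D)]\virt$ in $A_*(|j^*\sL^\dagger|)$. Proposition \ref{Prop.Intertwine}, applied to \eqref{Eq.Triangle}, now gives
\begin{equation}\label{Eq.Almost}
\iota_*\spe_j[P(X)]\virt=\cF_{j^*\sL^\dagger}\left(0_*(\varepsilon\cdot[P(D)]\virt)\right)\in A_*(|j^*\sL|).
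\end{equation}

On the left, the normal sheaf $\fN_j$ is embedded in $|j^*\sL|$ by some surjection $\phi_0$ from $h^0(j^*\sL\dual)$ to the conormal sheaf of $j$. By \cite[Proposition 3.6 and Remark 3.9]{Park}, $P(D)$ is the zero locus of a section $\sigma:P(X)\to|\sL|$, whether or not $\sL$ is a vector bundle. This gives a second surjection $\phi_1$. Since $P(D)$ is proper, $(1-t)\phi_0+t\phi_1$ is surjective over an open subset of $\A^1$ that contains $0$ and $1$. So we may replace $\phi_0$ by $\phi_1$.

For $\phi_1$, the space $M_j$ embeds in $|\sL|\times\A^1$ as the closure of the graph of $t^{-1}\sigma$ \cite[Remark 5.1.1]{Ful}. Hence the pushforward of the left side of \eqref{Eq.Almost} to $|\sL|$ is $\sigma_*[P(X)]\virt$. The family of sections $t\sigma$ shows that this equals $0_*[P(X)]\virt$. Therefore
\[0_*[P(X)]\virt=\cF_{\sL^\dagger}\left(0_*j_*(\varepsilon\cdot[P(D)]\virt)\right)\in A_*(|\sL|).\]

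Finally, $|\sL^\dagger|=P(X)^p$. For a resolution $\sL=[L^0\to L^1]$, we have $\rho^!=e((L^0)\dual,d\dual w)\circ\pr^*$. So \eqref{Eq.Explicit} and Proposition \ref{Prop.Bundle}(1) give $\cF_\sL\circ0_*=(-1)^{\rk\sL}\rho^!$. Applying $\cF_\sL$ to the last display and using Corollary \ref{Cor.Inversion} proves the theorem.
\end{proof}

\appendix

\section{Intersection theory on stacks}\label{App}

\subsection{Chow groups}\label{ss.Chow}

Write $H_i(\cB,k)$ for motivic Borel-Moore homology with $\Z[1/2]$-coefficients, so that $A_k(\cB)=H_{2k}(\cB,k)$. We use the following results of \cite{Khan}, which hold for higher Artin stacks.
\begin{enumerate}
\item For quasi-projective schemes these groups are Bloch's higher Chow groups. For a stack, the complex computing them is the limit of the complexes of the schemes that are smooth over it. For algebraic stacks of finite type with affine stabilizers, $A_k$ is Kresch's group.
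\item There are smooth pullbacks, proper representable pushforwards, and long exact localization sequences. Pullback to a vector bundle stack is an isomorphism. By (1) the same holds for affine bundle stacks, since they are trivial over affine schemes.
\item The theory is bivariant. In particular, a motivic cohomology class in $H^{2m}_{\cB_0}(\cB,m)$, with support in a closed substack $\cB_0$, gives operations $A_*(\mathcal T)\to A_{*-m}(\mathcal T\times_\cB\cB_0)$ for all $\mathcal T\to\cB$. These commute with pullbacks, pushforwards, and each other.
\end{enumerate}
Localized Euler classes and the Gysin maps in C3 are instances of (3). Property C1 is part of (2). Property C2 follows from (2) and the next lemma.

\begin{lemma}\label{Lem.Vanishing}
We have $H_i(\cB,k)=0$ if $k>\dim\cB$ or if $i<2k$.
\end{lemma}

\begin{proof}
Both statements hold for schemes, and the first passes to stacks by (1). By localization, the second can be checked on the strata of a finite stratification.

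By \cite[\S2]{Toen}, we can choose strata whose Postnikov towers consist of Artin stacks, each a gerbe over the next. The higher homotopy groups are commutative and unipotent, so after refining the strata they are vector bundles. Each stratum is then an iterated affine bundle stack over an algebraic stack with affine stabilizers. Such an algebraic stack is stratified by quotient stacks \cite[Proposition 3.5.9]{Kresch}. For these, Totaro's approximations \cite{Tot} and the first statement reduce us to algebraic spaces, which are stratified by schemes.
\end{proof}

\subsection{Orthogonal bundles}\label{ss.Bundle}

For an orthogonal vector space $E$ of dimension $2n$, let $Q_E\subset E$ be the isotropic cone. Edidin-Graham \cite{EG} constructed a class $\sqe\in A^n(BSO(E))$. Its restriction to a maximal torus is the product of the weights of a positive maximal isotropic subspace.

We consider the following pairs of a group $G$ and a cone $C$:
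\begin{enumerate}
\item[(a)] $G$ is the stabilizer in $SO(E)$ of an isotropic subspace $K$, possibly zero, and $C=Q_E\cap K^\perp$;
\item[(b)] $G=SO(E_1)\times SO(E_2)$ and $C=Q_{E_1}\times Q_{E_2}$.
\end{enumerate}
Let $T\subset G$ be a maximal torus. Since $2$ is inverted, restriction from $G$-equivariant to $T$-equivariant Chow groups is injective, by the flag bundle construction of \cite{EG}. In particular, on $BG$ we have $\sqe(E)=e(K)\sqe(K^\perp/K)$ in case (a) and $\sqe(E_1\oplus E_2)=\sqe(E_1)\sqe(E_2)$ in case (b).

\begin{lemma}\label{Lem.Rigid}
Let $c\in H^{2m}_{BG}([C/G],m)$ be a class supported at the vertex. If its restriction to $BG$ is zero in $A^m(BG)$, then $c$ acts as zero on the Chow groups of every stack over $[C/G]$.
\end{lemma}

\begin{proof}
There is a smooth projective $G$-scheme $P$ with finitely many $T$-fixed points, and an equivariant map $P\to\PP(C)$ with an equivariant section over each stratum of a $G$-stable stratification. In case (a), take the disjoint union of $\PP(K)$ and the blowup of $\PP(C)$ along it, which is a projective bundle over the quadric of $K^\perp/K$. In case (b), take the disjoint union of the two quadrics and the natural $\PP^1$-bundle over their product. Let $\widetilde C$ be the total space of $\sO_P(-1)$.

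Given $\cB\to[C/G]$, let $\cB_0$ and $\widetilde\cB$ be the pullbacks of $BG$ and $[\widetilde C/G]$. By C2 and induction over the strata, the pushforward
\[A_*(\widetilde\cB)\oplus A_*(\cB_0)\to A_*(\cB)\]
is surjective. On $A_*(\cB_0)$, the class $c$ acts as zero by assumption.

On $[\widetilde C/G]$, the class $c$ is supported on the zero section. By the Thom isomorphism it corresponds to a class $c'\in A_G^{m-1}(P)$, and the assumption gives $c_1(\sO(-1))\cdot c'=0$. By the Bia{\l}ynicki-Birula decomposition, $A_T^*(P)$ is free over $A^*(BT)$, so it embeds into $A_T^*(P^T)$. At each fixed point, $c_1(\sO(-1))$ is a nonzero weight. Hence $c'=0$, and $c$ acts as zero on $A_*(\widetilde\cB)$ as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop.Bundle}]
On the smooth stack $[(Q_E\setminus0)/SO(E)]$, the tautological section spans a trivial isotropic line subbundle. So $\sqe$ vanishes there. Hence the pullback of $\sqe$ to $[Q_E/SO(E)]$ lifts to a class supported at the vertex.

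An oriented orthogonal bundle with an isotropic section is a map to $[Q_E/SO(E)]$. We define $\sqe(E,s)$ to be the operation given by the lifted class. It commutes with the other operations by (3) of \S\ref{ss.Chow}.

Lemma \ref{Lem.Rigid} in case (a) with $K=0$ shows that this operation does not depend on the lift, and that it changes sign with the orientation. The lemma also gives formula (1) in case (a) and formula (2) in case (b), because in each case the two sides have the same restriction to $BG$.

On schemes, the operation of \cite{OT} is also bivariant and satisfies (1), by \cite[Lemmas 4.4 and 4.5]{KP}. After blowing up the zero locus of $s$, the section lies in an isotropic line subbundle. Then (1) expresses both operations through Edidin-Graham classes, so they agree.
\end{proof}

\end{document}
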